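\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tl}{\tilde t}
\newcommand{\bK}{\mathbf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\begin{document}

\title{Band touchings, minigaps and van der Waals forces in the soliton-lattice state of double-quantum-well systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double-quantum-well system at filling factor one enters a soliton-lattice state when the parallel magnetic field exceeds a critical value. The collective modes of this state are known numerically in the generalized random-phase approximation (GRPA) and analytically in the sine-Gordon approximation. We reduce the GRPA to a scalar eigenvalue problem and obtain three analytic results, each of which reverses a prediction of the sine-Gordon theory. First, the Goldstone branch is not isolated: it touches the next branch at infinitely many points of the zone boundary. Second, all the higher gaps, which vanish in the sine-Gordon theory, open at weak tunneling. We give their widths, and the corrected dispersion of every branch, as explicit series. Third, the zero-point energy of the modes produces an attraction between solitons which falls as the fifth power of their distance. The zero-temperature transition to the soliton lattice is then weakly first order, and the compressional Goldstone velocity does not vanish at it.
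\end{abstract}
\maketitle

\section{Introduction}

A double-quantum-well system (DQWS) at total filling factor $\nu=1$ develops phase coherence between its layers when they are close enough together~\cite{fertig,moon}. If the electrons can tunnel, a magnetic field parallel to the layers makes the tunneling and exchange energies compete. The result is a transition~\cite{murphy,yang94} from a commensurate state, in which the interlayer phase follows the phase of the tunneling amplitude, to a periodic array of phase solitons.

C\^ot\'e, Brey, Fertig and MacDonald~\cite{cbfm} computed the collective modes of this soliton lattice numerically in the generalized random-phase approximation (GRPA). They presented dispersions along the axes $k_x=0$ and $k_y=0$. These show a Goldstone branch and higher branches which, at strong parallel field, become folded copies of the mode of the system without tunneling. The same numerical method was later applied to optical absorption~\cite{cote01}.

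Analytic work~\cite{yang96,read,hanna} has relied on the gradient, or sine-Gordon, approximation. The mode equation is then the Lam\'e equation familiar from long Josephson junctions~\cite{josephson,sutherland}. This theory makes three sharp predictions. The Goldstone branch is separated from the next branch by a gap at every $k_y$. All the higher gaps are closed. Finally, the soliton density and the compressional velocity vanish continuously at the transition~\cite{hanna}. Following Ref.~\cite{fisher}, Read~\cite{read} argued that the continuous onset survives quantum fluctuations. Reference~\cite{cbfm} describes the transition as first order, noting that no mode of the commensurate state is soft there, but does not derive a jump in the soliton density.

In this paper we show that the microscopic Coulomb Hamiltonian changes all three predictions. Section II recalls the model and its Hartree-Fock ground state. In Section III we reduce the GRPA to an equation for one function of the guiding center. In Section IV we show that the two lowest branches touch infinitely often. The argument is not perturbative in the tunneling. It needs only that the Hartree-Fock band energy have one nondegenerate absolute minimum per period, which we verify at weak tunneling. We then obtain the spectrum at weak tunneling one order beyond the sine-Gordon theory and show that every higher gap opens. In Section V we go beyond the Hartree-Fock energy by summing the long-range ring diagrams, and find that the soliton density jumps at the transition. Section VI summarizes the results and their limitations.

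Several of the ideas we use are known. The band touchings follow from combining the dipole picture of magnetoexcitons~\cite{kallin} with the relation between band centers and parities in one dimension~\cite{zak}. The nonanalytic capacitive energy which opens the higher gaps appears in Ref.~\cite{moon}. Fluctuation-induced attraction is a known cause of discontinuous transitions for domain walls in three-dimensional crystals (see Ref.~\cite{levanyuk} and references therein) and for flux lines~\cite{blatter}. To our knowledge, none of the three effects has been derived for the DQWS.

\section{Model Hamiltonian and Hartree-Fock ground state}

\subsection{The Hartree-Fock equation}

We use the model of Ref.~\cite{cbfm}: spin-polarized electrons in the lowest Landau level of two narrow, unbiased wells $R$ and $L$ a distance $d$ apart. The perpendicular magnetic length $\ell$, the energy $e^2/\epsilon_0\ell$ and $\hbar$ are set equal to one. For a parallel field along $\hat y$ the tunneling term is
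\begin{equation}
H_t=-\tl\sum_X\left(e^{-iQX}c^\dagger_{R,X}c_{L,X}+{\rm h.c.}\right),
\end{equation}
where $X$ is the guiding center, $Q=dB_\parallel/B_\perp$ and $\tl=te^{-Q^2/4}$. The intrawell and interwell Hartree interactions $V_a,V_c$ and Fock interactions $V_b,V_d$ are
\begin{equation}
V_a=\frac{e^{-q^2/2}}{q},\quad V_c=e^{-qd}V_a,\quad
V_d=\int_0^\infty dk\,J_0(qk)e^{-k^2/2-kd},\quad V_b=V_d|_{d=0}.
\end{equation}
We write $p$ for the wave vector $k_y$. At given $p$, each $V$ acts on functions of $X$ by multiplying their Fourier components by $V(q)$, with $q=(q_x^2+p^2)^{1/2}$. We denote its kernel by $V(X-X')$.

The function $V_d$ is the convolution of $(q^2+d^2)^{-1/2}$ with a two-dimensional Gaussian, and hence a positive superposition of Gaussians in $q$. It therefore decreases with $q$, behaves as $1/q$ at large $q$, and has a positive kernel. This kernel has a Gaussian tail in $X-X'$. The same is true of $V_b$.

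The Hartree-Fock state has $\langle c^\dagger_{R,X}c_{L,X}\rangle=e^{i\theta(X)}/2$ and band energies $\pm E(X)$, with~\cite{cbfm}
\begin{equation}
E\,e^{i\theta}=\tl\,e^{iQX}+\tfrac12V_d\,e^{i\theta}\qquad(p=0).
\label{hf}
\end{equation}
Let $\tth=\theta-QX$. The commensurate state has $\tth=0$. A soliton lattice of period $L=2\pi/Q_S$, with a soliton at the origin, is a smooth solution with $E>0$ and
\begin{equation}
\tth(X+L)=\tth(X)-2\pi,\qquad \tth(-X)=2\pi-\tth(X).
\label{sym}
\end{equation}
Its band energy $E(X)$ is even and periodic.

Without tunneling the collective mode has frequency $\omega_{sc}=2\sqrt{ab}$~\cite{fertig}, where
\begin{equation}
a(q)=\tfrac12\left[V_d(0)+V_a-V_b-V_c\right],\qquad b(q)=\tfrac12\left[V_d(0)-V_d\right].
\end{equation}
We take $d>0$ to be below the critical separation, so that $a(q)>0$ for all $q$.

\subsection{Weak tunneling}

Write $V_d=V_d(0)-4\pi\rho_Sq^2+O(q^4)$ and $\xi=(2\pi\rho_S/\tl)^{1/2}$. By the weak-tunneling limit we mean $t\to0$ at fixed $d$ and fixed $L/\xi$. The imaginary part of Eq.~(\ref{hf}) then becomes the sine-Gordon equation, whose lattice solution is~\cite{hanna}
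\begin{equation}
\tth=\pi-2\,{\rm am}\frac{X}{\kappa\xi},\qquad L=2\kappa\xi\bK,\qquad
\frac{Q}{Q_c}=\frac{\bE}{\kappa},\qquad Q_c=\frac{4}{\pi\xi}.
\label{sg}
\end{equation}
Here $\bK$ and $\bE$ are the complete elliptic integrals of modulus $\kappa$, $\kappa'=(1-\kappa^2)^{1/2}$ and $\bK'=\bK(\kappa')$. The range $0<\kappa<1$ covers all $Q>Q_c$. Corrections are of relative order $\xi^{-2}$.

The real part of Eq.~(\ref{hf}) gives, up to terms of order $\xi^{-4}$,
\begin{equation}
E=\tfrac12V_d(0)+\tl\cos\tth-2\pi\rho_S\theta'^2
={\rm const}+\frac{\tl}{\kappa^2}\left(\frac{16\bE}{\pi}\dn-6\dn^2\right),
\label{band}
\end{equation}
where $\theta'=d\theta/dX$ and $\dn=\dn(X/\kappa\xi)$ lies in $[\kappa',1]$. This is a concave function of $\dn$, so its minimum is at an end point. Its value at $\dn=1$ minus that at $\dn=\kappa'$ is $\tl\,[16\bE/\pi(1+\kappa')-6]$, which is negative because $\bE\le1+\kappa'$. Its slope at $\dn=1$ is negative because $\bE\le\pi/2$. Thus $E(X)$ has a single absolute minimum per period, at the center of the soliton, and $E''>0$ there.

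\section{The GRPA in the guiding-center representation}

The GRPA is the linearized time-dependent Hartree-Fock equation for the density matrix $P$,
\begin{equation}
i\,\delta\dot P=[H_{HF},\delta P]+[\delta H,P].
\label{tdhf}
\end{equation}
A fluctuation with $k_y=p$ connects the guiding centers $X_\pm=X\pm p/2$. Define
\begin{equation}
\bar E=\frac{E(X_+)+E(X_-)}2,\quad
\bar\theta=\frac{\theta(X_+)+\theta(X_-)}2,\quad
\varphi=\frac{\theta(X_+)-\theta(X_-)}2 .
\end{equation}
Let the Pauli matrices act on the layer index, and let $U(X)=e^{-i\theta(X)\sigma_z/2}$. In the frame rotated by $U$ we have $P=(1+\sigma_x)/2$ and $H_{HF}=-E\sigma_x$. The general particle-hole fluctuation is therefore
\begin{equation}
\delta P(X_+,X_-)=\tfrac12U(X_+)\left[u(X)\sigma_y+z(X)\sigma_z\right]U^\dagger(X_-).
\end{equation}
Writing this as $(n+{\bf m}\cdot\boldsymbol\sigma)/2$, we find
\begin{equation}
n=-iz\sin\varphi,\quad m_z=z\cos\varphi,\quad m_x=-u\sin\bar\theta,\quad m_y=u\cos\bar\theta .
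\end{equation}
The induced mean field is
\begin{equation}
\delta H=\tfrac12\left[(V_a+V_c-V_b)n+(V_a-V_c-V_b)m_z\sigma_z-V_d(m_x\sigma_x+m_y\sigma_y)\right].
\end{equation}
Let $h_y$ and $h_z$ be the coefficients of $\sigma_y$ and $\sigma_z$ in $U^\dagger(X_+)\,\delta H\,U(X_-)$. Equation (\ref{tdhf}) reads $\dot u=2(\bar Ez+h_z)$ and $\dot z=-2(\bar Eu+h_y)$. Evaluating $h_y$ and $h_z$ gives $\dot u=2Az$ and $\dot z=-2Bu$, or
\begin{equation}
\omega^2u=4AB\,u,
\label{grpa}
\end{equation}
with the real symmetric operators
\begin{align}
A&=\bar E+\tfrac12\cos\varphi\,(V_a-V_c-V_b)\cos\varphi+\tfrac12\sin\varphi\,(V_a+V_c-V_b)\sin\varphi,\label{A}\\
B&=\bar E-\tfrac12\cos\bar\theta\;V_d\cos\bar\theta-\tfrac12\sin\bar\theta\;V_d\sin\bar\theta .\label{B}
\end{align}
No approximation has been made beyond the GRPA. For $\theta=QX$, these equations reproduce the commensurate-state mode of Ref.~\cite{cbfm}.

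At $p=0$, the real part of $e^{-i\theta}$ times Eq.~(\ref{hf}) and the derivative of its imaginary part give, respectively,
\begin{equation}
B\,1=\tl\cos\tth,\qquad B\,\tth'=0 .
\label{ident}
\end{equation}
The second identity is the Goldstone mode.

By Eq.~(\ref{sym}), $A$ and $B$ commute with $X\to X+L$ and with $X\to-X$. The modes therefore have a Bloch wave vector $k_x$. At $k_x=0$ and $k_x=Q_S/2$ they also have a definite parity, for every $p$.

When $A$ and $B$ are positive, the lowest frequency in a symmetry sector is given by $\omega^2=4\min_u\langle u|B|u\rangle/\langle u|A^{-1}|u\rangle$. Let $A_{\min}$ and $B_{\min}$ be the bottoms of the spectra of $A$ and $B$ in that sector. For any normalized $f$ in the sector,
\begin{equation}
4A_{\min}B_{\min}\le\omega^2\le4\langle f|A|f\rangle\langle f|B|f\rangle ,
\label{bounds}
\end{equation}
where the upper bound uses $\langle A^{-1}\rangle\ge1/\langle A\rangle$.

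\section{Collective modes of the soliton lattice}

\subsection{The first gap at strong parallel fields}

It is instructive to begin with $t\to0$ at fixed $Q$. Then $\theta'=O(\tl)$ and $Q_S=Q+O(\tl^2)$. Equation (\ref{hf}) gives $E=\frac12V_d(0)-\tl\cos Q_SX+O(\tl^2)$. The angles $\varphi$ and $\bar\theta$ affect Eqs.~(\ref{A}) and (\ref{B}) only at second order, so that
\begin{equation}
A=a(q)-\tau\cos Q_SX,\quad B=b(q)-\tau\cos Q_SX,\quad \tau=\tl\cos(\pi p/L).
\end{equation}
At the zone boundary, the even and odd modes $\cos(Q_SX/2)$ and $\sin(Q_SX/2)$ have frequencies
\begin{equation}
\omega_{e,o}=\omega_{sc}\mp\tl\,\frac{a+b}{\omega_{sc}}\cos\frac{\pi p}{L}+O(\tl^2),
\label{firstgap}
\end{equation}
with $a$, $b$ and $\omega_{sc}$ evaluated at $q^2=Q_S^2/4+p^2$. We have assumed that no other folded branch is accidentally degenerate with this pair.

The gap closes at $p=(m+\frac12)L$, with $m$ an integer. The particle and the hole are then a half-integer number of periods apart, and the modulations of their energies cancel. Higher orders in $t$ can move the crossing but cannot remove it, because the two modes have opposite parity.

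Let ${\bf v}=\nabla\omega_{sc}$ and $\gamma=\tl Q_S(a+b)/2\omega_{sc}$. Near a crossing,
\begin{equation}
\delta\omega=v_y\,\delta p\pm\left(v_x^2\,\delta k_x^2+\gamma^2\delta p^2\right)^{1/2}.
\end{equation}
For ${\bf v}\ne0$ this is a strongly tilted Dirac cone.

\subsection{Band touchings at arbitrary tunneling}

We now show that the touchings do not depend on perturbation theory. Consider any soliton lattice for which $E(X)$ has a single absolute minimum per period, at $X_0$, with $E''(X_0)>0$. By symmetry $X_0$ is $0$ or $L/2$. Let $\omega_e(p)$ and $\omega_o(p)$ be the lowest zone-boundary frequencies in the sectors even and odd about $X=0$. They are continuous in $p$. We show that they cross between $p=mL$ and $p=(m+1)L$ for every sufficiently large integer $m$.

We first check that both are discrete levels. At fixed $k_x$ the operators $A-\bar E$ and $B-\bar E$ are compact, because all the $V$'s vanish at large $q_x$. The spectrum is thus discrete below the particle-hole continuum, which begins at $2\min\bar E$. Take a trial function of the required parity made of bumps of zero mean and width $w\to0$, placed at a minimum of $\bar E$ and its images. It costs $O(w^2)$ in $\bar E$ and in the Hartree terms. It gains an exchange energy of order $w$, since $V_b,V_d\simeq1/q$. By Eq.~(\ref{bounds}), each sector has a level below the continuum.

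Now set $p=mL$ and $Y=X-mL/2$. By Eq.~(\ref{sym}), $\varphi$ is constant, $\bar\theta=\theta(Y)+{\rm const}$, and $\bar E=E(Y)$. Hence
\begin{equation}
A=E(Y)-\tfrac12V_b+O(e^{-p^2/2}),\qquad
B=E(Y)-\tfrac12V_d+O\!\left(p^{-3}\max\theta'^2\right),
\label{largep}
\end{equation}
where the errors are in operator norm. The error in $B$ has the kernel $\frac12V_d(Y-Y')\{1-\cos[\theta(Y)-\theta(Y')]\}$. Since $V_d(Y)$ is positive, its norm is at most $\frac14\max\theta'^2\int Y^2V_d(Y)dY$, and this integral behaves as $p^{-3}$.

Apart from a constant, each leading operator in Eq.~(\ref{largep}) is a sum of two non-negative terms. One is the potential $E(Y)-E(X_0)$. The other is the kinetic energy $[V(p)-V(q)]/2$, with $V=V_b$ or $V_d$. The kinetic energy increases with $|q_x|$ and equals $q_x^2/4p^3$ to leading order for $p\gg1$ and $|q_x|\ll p$. The corresponding oscillator has frequency and length
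\begin{equation}
\Omega=\left(\frac{E''}{2p^3}\right)^{1/2},\qquad w_0=\left(2E''p^3\right)^{-1/4}.
\end{equation}
Since both terms are non-negative, a state with excess energy of order $\Omega$ is confined to $|Y-X_0|\lesssim w_0$ and $|q_x|\lesssim1/w_0$. At large $p$ we have $w_0\to0$ and $1/w_0\ll p$. Both terms may then be replaced by their quadratic forms, as in the usual harmonic approximation~\cite{simon}. The errors in Eq.~(\ref{largep}) are $o(\Omega)$.

It follows that $A$ and $B$ have the same low-lying eigenfunctions to leading order. The lowest one which is even about $Y=X_0$ has excess energy $\Omega/2$. The lowest odd one has $3\Omega/2$. With these trial functions the two bounds in Eq.~(\ref{bounds}) agree to $o(\Omega)$. The mode even about $Y=X_0$ therefore lies below the odd one by $2\Omega[1+o(1)]$.

The point $Y=X_0$ is $X=X_0+mL/2$. A zone-boundary function satisfies $f(X+L)=-f(X)$, so if it is even about $X=0$ it is odd about $X=L/2$. Consequently
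\begin{equation}
\omega_o(mL)-\omega_e(mL)=(-1)^{m+2X_0/L}\,2\Omega\,[1+o(1)].
\label{alternate}
\end{equation}
The sign alternates with $m$, and by continuity
\begin{equation}
\omega_e(p_m)=\omega_o(p_m)\quad\text{for some}\quad mL<p_m<(m+1)L .
\label{touch}
\end{equation}
At $(Q_S/2,p_m)$ the two lowest branches are degenerate. The lowest branch, which contains the Goldstone mode, thus touches the next one infinitely often.

In the weak-tunneling limit, Eq.~(\ref{touch}) holds for every $m\ge0$ and at every $Q/Q_c>1$. The hypothesis on $E$ was verified after Eq.~(\ref{band}), with $X_0=0$. We have $E''\sim\xi^{-4}$ and $\theta'\sim\xi^{-1}$, and $p\ge L\sim\xi$ for $m\ge1$. The three quantities
\[
w_0/\xi\sim p^{-3/4},\qquad 1/w_0p\sim\xi^{-1}p^{-1/4},\qquad \theta'^2/p^3\Omega\sim p^{-3/2}
\]
are then all small, and Eq.~(\ref{alternate}) holds for all $m\ge1$. At $m=0$ the lowest zone-boundary mode is the Lam\'e function $\cn(X/\kappa\xi)$, which is even. The alternation of signs therefore begins at $m=0$.

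\subsection{The spectrum at weak tunneling}

We next consider wave vectors of order $1/\xi$. We expand Eqs.~(\ref{A}) and (\ref{B}) using Eq.~(\ref{band}), $\varphi=O(\xi^{-2})$ and $V_a-V_c=d-d^2q/2+O(q^2)$. The $\theta'^2$ terms cancel in $B$, and we obtain
\begin{align}
A&=\beta(1-\lambda q)+O(\xi^{-2}),\\
B&=2\pi\rho_S\left(-\partial_X^2+\xi^{-2}\cos\tth+p^2\right)+O(\xi^{-4}),
\end{align}
where
\begin{equation}
\beta=\frac12\int_0^\infty dk\,e^{-k^2/2}\left(kd-1+e^{-kd}\right)>0,\qquad\lambda=\frac{d^2}{4\beta}.
\end{equation}
The sine-Gordon theory is the case $\lambda=0$, with velocity $c=(8\pi\beta\rho_S)^{1/2}$. The term $\lambda q$ is the interaction between the perpendicular dipoles formed by a charge imbalance. Its relative size is $t^{1/2}$, while all the omitted terms have relative size $t$.

The operator $-\partial_X^2+\xi^{-2}\cos\tth$ is the Lam\'e operator, with two bands of eigenvalues $\Lambda$. Let $\sigma=\pi\bK'/\bK$ and $N_0=\sum_j\sech^2j\sigma$. In Appendix A we put its eigenfunctions in the form
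\begin{equation}
\psi_s=\sum_jc_j\,e^{i(k+jQ_S)X},\qquad N=\sum_jc_j^2 .
\label{psi}
\end{equation}
The lower band has $|s|\le\sigma/2$ and
\begin{equation}
c_j=\frac1{\cosh(s+j\sigma)},\quad k=\frac{Q_S}2\sum_j\tanh(s+j\sigma),\quad\Lambda=\frac{Q_S^2}4(N_0-N).
\label{lower}
\end{equation}
The upper band has $0<s\le\sigma/2$ and
\begin{equation}
c_j=\frac1{\sinh(s+j\sigma)},\quad k=\frac{Q_S}2\sum_j\coth(s+j\sigma),\quad\Lambda=\frac{Q_S^2}4(N_0+N).
\label{upper}
\end{equation}
The sums for $k$ are taken symmetrically in $j$. The lower band covers $|k|\le Q_S/2$. The upper band covers $k\ge Q_S/2$, and the reflected functions $\psi_s(-X)$ cover $k\le-Q_S/2$.

Define $q_j=[(k+jQ_S)^2+p^2]^{1/2}$. Away from degeneracies, first-order perturbation theory in Eq.~(\ref{grpa}) gives the dispersion of every branch,
\begin{equation}
\omega^2=c^2(\Lambda+p^2)\left[1-\frac\lambda N\sum_jq_jc_j^2+O(t)\right].
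\label{disp}
\end{equation}
The error remains a relative one at the Goldstone point, because $B\tth'=0$ holds exactly. Near that point $\Lambda=(\kappa'\bK/\bE)^2k^2$, in agreement with the stiffnesses of Ref.~\cite{hanna}. The Goldstone velocities are therefore
\begin{equation}
c_y=c\left[1-\frac{\lambda Q_S}{N_0}\sum_{j\ge1}j\sech^2j\sigma\right],\qquad c_x=\frac{\kappa'\bK}{\bE}\,c_y ,
\end{equation}
with relative errors of order $t$.

At $k=nQ_S/2$ with $n\ge2$, the functions $\psi_s(X)$ and $\psi_s(-X)$ are degenerate. These are the closed gaps of the sine-Gordon theory. The parameter $s=s_n\in(0,\sigma/2)$ is fixed by $F(s_n)=n$, where $F(s)=\sum_j\coth(s+j\sigma)$ satisfies $F(s+\sigma)=F(s)+2$.

The reflected function has Fourier coefficients $c_{-n-j}$, and
\begin{equation}
c_jc_{-n-j}=\frac{\coth(s+j\sigma)+\coth(s-n\sigma-j\sigma)}{\sinh(2s-n\sigma)} .
\end{equation}
The numerators sum to $F(s_n)+F(s_n-n\sigma)=0$, so the two functions are orthogonal. We may therefore subtract the constant $q_0$ from $q$ in the matrix element between them. Dividing by the norm $N$, this element is $-\Delta_n$, with
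\begin{equation}
\Delta_n=\frac1N\sum_j\frac{q_j-q_0}{\sinh(j\sigma+s_n)\,\sinh\left((n+j)\sigma-s_n\right)} .
\label{delta}
\end{equation}
For $-n<j<0$, the numerator and denominator are both negative. For $j>0$ or $j<-n$, both are positive. The terms $j=0$ and $j=-n$ vanish. Hence $\Delta_n>0$ for every $n\ge2$, every $\kappa$ and every $p$.

The even and odd combinations $\psi_s(X)\pm\psi_s(-X)$ split by
\begin{equation}
\frac{\omega_{\rm even}-\omega_{\rm odd}}{\omega}=\lambda\Delta_n+O(t).
\label{gap}
\end{equation}
At fixed $n$, $\kappa$ and $p\xi$ the first term is proportional to $t^{1/2}$. Each higher gap is therefore open for sufficiently small $t$, and the even mode is always its upper edge. A uniform electric field along $\hat z$ couples only to even modes. In the absorption spectrum considered in Ref.~\cite{cote01}, only the upper member of each zone-center doublet can appear.

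For $Q\gg Q_c$ we have $e^{-\sigma}\simeq(2Q\xi)^{-2}$, $\coth s_n\simeq n$ and $N\simeq n^2-1$. Only the terms $-n<j<0$ survive, and at $p=0$
\begin{equation}
\Delta_n\simeq\frac{4Q\lfloor n^2/4\rfloor}{(n-1)^2\,(2Q\xi)^{2n}} .
\label{deltalarge}
\end{equation}

The case $n=2$ can be checked directly. To the required order, $\cos\tth=-\cos Q_SX-\cos(2Q_SX)/2Q^2\xi^2+{\rm const}$. The waves $\pm Q_S$ are coupled both by the second harmonic and through the intermediate state $q=0$. The net coupling is $[A(0)/A(Q)-1]/4Q^2\xi^4$. It vanishes for constant $A$, and otherwise gives $\Delta_2=1/4Q^3\xi^4$, in agreement with Eq.~(\ref{deltalarge}).

\section{Zero-point energy and the order of the transition}

\subsection{Interaction between distant solitons}

The Hartree-Fock energy involves only the short-ranged kernel $V_d(X-X')$, so distant solitons interact exponentially in that approximation. The Hartree terms in $A$, however, have power-law tails. We now add their contribution to the zero-point energy, namely the ring diagrams in which GRPA polarizations are joined by long-range Hartree lines. This is the standard approximation for dispersion forces~\cite{dlp}. Correlation diagrams with no such line are omitted.

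We assume that the commensurate state is gapped, that $A$ is positive definite, and that the only soft mode of an isolated soliton is its displacement. These conditions hold at weak tunneling, but we do not yet take $t$ to be small.

Split the Coulomb potential in the Hartree terms as $1/r={\rm erfc}(\eta r)/r+{\rm erf}(\eta r)/r$. Then $A=A_s+W$, where $A_s$ has a Gaussian tail and $W$ contains the long-range part. The norm of $W$ is $O(\eta)$. For the $V_a-V_c$ term this follows by expanding in $d^2$. For the $V_a+V_c$ term it follows from $\sin^2\varphi\le p^2\max\theta'^2/4$.

At imaginary frequency the response of $z$ is $\chi=(\omega^2+4BA)^{-1}4B$. The response $\chi_s$ computed with $A_s$ obeys $0\le\chi_s\le A_s^{-1}$. The change that $W$ makes in the zero-point energy, per unit length along $\hat y$, is
\begin{equation}
E_{\rm ring}=\frac12\int\frac{d\omega\,dp}{(2\pi)^2}\,{\rm Tr}\ln(1+\chi_sW).
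\label{ring}
\end{equation}
For small $\eta$, its expansion in powers of $W$ converges geometrically.

Because $A_s$ and $B$ are short ranged and the commensurate state is gapped, one soliton changes $\chi_s$ by a kernel $\delta\chi$ which is exponentially localized on it. For several distant solitons these changes add, up to exponentially small overlaps. The soft mode enhances the overlaps only in an exponentially small region around $\omega=p=0$. There $\chi_s$ is bounded, so this region also contributes an exponentially small energy.

Rings which visit one soliton only renormalize its line energy. A ring which visits two solitons a distance $R$ apart must cross the space between them twice, and only $W$ can do so with a power law. At large $R$ and $p\sim1/R$ we have $\sin\varphi\simeq p\theta'/2$. The nonanalytic terms $-d^2q/2$ in $V_a-V_c$ and $2/q$ in $V_a+V_c$ then give
\begin{equation}
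W(X,X')\simeq w_1+w_2\,\theta'(X)\theta'(X'),
\end{equation}
with
\begin{equation}
w_1=\frac{d^2|p|K_1(|p|R)}{4\pi R},\qquad w_2=\frac{p^2K_0(|p|R)}{4\pi}.
\end{equation}
Here $K_0$ and $K_1$ are modified Bessel functions. The two terms describe dipoles along $\hat z$ and along $\hat y$.

Each crossing gives a factor $R^{-2}$, and the $p$ integral gives $R^{-1}$. The pair energy is therefore $-C/R^5$. Rings through three solitons decay as $R^{-7}$.

The coefficient $C$ does not depend on $\eta$, since changing $\eta$ alters Eq.~(\ref{ring}) by a determinant of short-ranged operators. We may thus evaluate it as $\eta\to0$. Every additional factor of $W$ is then negligible, and $\chi_s$ becomes the full GRPA response $\chi$. With $f_1=1$ and $f_2=\theta'$, define the polarizabilities of one soliton per unit length,
\begin{equation}
\alpha_{ij}(\omega)=\int dX\,dX'\left[f_i(X)\chi(X,X')f_j(X')\right]^{\rm soliton}_{\rm commensurate},\qquad p=0,
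\end{equation}
where the bracket denotes the difference between the two states. This matrix is real and symmetric. The second-order term of Eq.~(\ref{ring}) gives
\begin{equation}
-\frac C{R^5}=-\frac12\int\frac{d\omega\,dp}{(2\pi)^2}\sum_{i,j}w_iw_j\,\alpha_{ij}^2 .
\end{equation}
The integrals of $x^2K_1^2$, $x^3K_0K_1$ and $x^4K_0^2$ over $(0,\infty)$ are $3\pi^2/32$, $3\pi^2/64$ and $27\pi^2/512$. We obtain
\begin{equation}
C=\frac3{2048\pi^2}\int_{-\infty}^\infty d\omega\left[d^4\alpha_{11}^2+d^2\alpha_{12}^2+\frac9{16}\alpha_{22}^2\right].
\label{C}
\end{equation}

At large $\omega$ we have $\chi\simeq4B/\omega^2$. The integral therefore converges, and Eq.~(\ref{ident}) gives the sum rule
\begin{equation}
\alpha_{11}\simeq-\frac{4\tl}{\omega^2}\int dX\,(1-\cos\tth)\ne0 .
\label{sumrule}
\end{equation}
Hence $C$ is strictly positive, whatever the strength of the tunneling.

\subsection{The jump in the soliton density}

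Let $\varepsilon(L)$ be the energy per soliton and per unit length, measured from the commensurate state. Summing over pairs gives
\begin{equation}
\varepsilon(L)=\varepsilon_\infty(Q)-\zeta(5)\,C/L^5+o(L^{-5}).
\end{equation}
The ground-state period minimizes the energy density $\varepsilon(L)/L$.

A continuous onset at a field $Q^*$ would require minimizers with $L\to\infty$, whose energy density tends to zero. If $\varepsilon_\infty(Q^*)>0$, such lattices lie above the commensurate state. If $\varepsilon_\infty(Q^*)\le0$, a lattice with a fixed large period has a strictly negative energy density and lies below them. In neither case are they ground states. The soliton density cannot grow continuously from zero.

At weak tunneling the jump can be calculated. The terms $\alpha_{12}$ and $\alpha_{22}$ are smaller than $\alpha_{11}$ by powers of $1/\xi$. Appendix B gives, to leading order,
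\begin{equation}
C=C_0\,\lambda^2c\,\xi,\qquad 0.082<C_0<0.085 .
\label{C0}
\end{equation}
We add the Hartree-Fock repulsion $(32\rho_S/\xi)e^{-L/\xi}$~\cite{read,hanna} and absorb the self-energy of a soliton into $Q_c$. With $x=L/\xi$,
\begin{equation}
\varepsilon=\frac{8\rho_S}\xi\left[1-\frac Q{Q_c}+4e^{-x}-\frac{4g}{x^5}\right],\qquad
g=\frac{\zeta(5)\,C_0\lambda^2c}{32\rho_S\xi^3}\propto t^{3/2}.
\label{eps}
\end{equation}
The overlap terms in Eq.~(\ref{ring}) carry an extra power of $t$ relative to the repulsion. They are negligible for $x$ of order $\ln(1/t)$.

The transition occurs where $\varepsilon=d\varepsilon/dL=0$. The period is then $x_*\xi$, where $x_*$ is the larger root of
\begin{equation}
x_*^6e^{-x_*}=5g .
\end{equation}
The soliton wave vector jumps from zero to
\begin{equation}
\frac{Q_S}{Q_c}=\frac{\pi^2}{2x_*}\sim\frac{\pi^2}{3\ln(1/t)}\qquad(t\to0).
\label{jump}
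\end{equation}
The transition field is lowered by $(Q_c-Q^*)/Q_c\simeq4g/x_*^5$.

A soliton has mass $8\rho_S/\xi c^2$ per unit length, so the long-wavelength compressional velocity is given by $c_x^2=c^2\xi L^2\varepsilon''(L)/8\rho_S$. In the sine-Gordon theory it vanishes at the transition. Equation (\ref{eps}) gives instead, to leading order in $1/x_*$,
\begin{equation}
c_x\simeq c\,\sqrt{20g}/x_*^2>0 .
\end{equation}

As an illustration, $d=1$ and $t=10^{-3}$ correspond to $\lambda\approx1.2$, $\xi\approx6$ and $g\approx5\times10^{-4}$. The formulas above then give $x_*\approx25$ and a jump of about $0.2\,Q_c$. The shift of the critical field is only about $10^{-10}Q_c$.

\section{Conclusion}

We have studied the collective modes of the soliton lattice analytically, starting from the scalar form of the GRPA in Eq.~(\ref{grpa}). The pattern of gaps differs from that of the sine-Gordon theory in two ways. The first gap closes repeatedly along the zone boundary, because the parity of the lowest mode reverses each time the particle-hole separation grows by one lattice period. The higher gaps open, with the widths given by Eqs.~(\ref{delta}) and (\ref{gap}). The touchings lie off both axes of the Brillouin zone and would require a probe with $k_y$ near $L/2\ell^2$. We have established their conical form only in the strong-field limit. Both results are statements about the GRPA, and we have not considered the damping of the modes.

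The long-range part of the zero-point energy produces an attraction $-C/R^5$ between solitons, with $C>0$. Within the ring approximation, the zero-temperature transition of the clean system is therefore first order. The jump in the soliton density is only logarithmically small in the tunneling, but the range of fields affected is minute. Temperature, disorder and the elasticity of the host crystal, all of which we have neglected, are likely to hide it in real samples.

\appendix
\section{Fourier series of the Lam\'e functions}

With $y=X/\kappa\xi$, the eigenvalue problem is
\begin{equation}
-\psi_{yy}+2\kappa^2\sn^2y\;\psi=\kappa^2(1+\xi^2\Lambda)\psi .
\end{equation}
Hermite's solution~\cite{ww}, in terms of Jacobi's functions ${\rm H}$, $\Theta$ and $Z$, is
\begin{equation}
\psi=\frac{{\rm H}(y+y_0)}{\Theta(y)}\,e^{-yZ(y_0)},\qquad\kappa^2\xi^2\Lambda=\dn^2y_0 .
\end{equation}
Set $v=\pi y/2\bK=Q_SX/2$ and $v_0=\pi y_0/2\bK$. Then
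\[
\psi=G(v)\exp\left[-v\,\frac{\vartheta_4'(v_0)}{\vartheta_4(v_0)}\right],\qquad G(v)=\frac{\vartheta_1(v+v_0)}{\vartheta_4(v)},
\]
where the theta functions have nome $e^{-\sigma}$.

We expand $G$ by the classical contour method. It satisfies $G(v+\pi)=-G(v)$ and $G(v+i\sigma)=e^{-2iv_0}G(v)$, and has one pole per cell, at $i\sigma/2$. Integrating $G(v)e^{-imv}$ around the cell, for odd $m$, shows that its Fourier coefficient satisfies
\begin{equation}
G_m\left(1-e^{-2iv_0+m\sigma}\right)\propto e^{m\sigma/2},\qquad\text{or}\qquad G_m\propto\frac1{\sin(v_0+im\sigma/2)} .
\end{equation}
The product formula for $\vartheta_4$ gives
\begin{equation}
\frac{\vartheta_4'(v_0)}{\vartheta_4(v_0)}=\sum_{m\ {\rm odd}}\cot(v_0+im\sigma/2),
\label{cot}
\end{equation}
summed symmetrically in $m$.

Put $v_0+i\sigma/2=is$ and $m=2j+1$. Then $G_m\propto1/\sinh(s+j\sigma)$, and the wave vector of this term is
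\begin{equation}
\frac{Q_S}2\left[2j+1+\lim_{J\to\infty}\sum_{l=-J-1}^{J}\coth(s+l\sigma)\right]=jQ_S+\frac{Q_S}2F(s).
\end{equation}
Next we use $\dn^2y_0=Z'(y_0)+\bE/\bK$ and differentiate Eq.~(\ref{cot}). This gives
\[
\Lambda=\frac{Q_S^2}4\sum_j\frac1{\sinh^2(s+j\sigma)}+{\rm const}.
\]
The constant is fixed by the zero mode $\dn y$, which corresponds to $s=i\pi/2$.

Real $s$ gives Eq.~(\ref{upper}), and $s\to s+i\pi/2$ gives Eq.~(\ref{lower}). Since $F'=-N<0$, $F(0^+)=\infty$ and $F(\sigma/2)=1$, each $k\ge Q_S/2$ occurs exactly once in the upper band.

\section{Polarizability of a soliton}

At weak tunneling, measure $X$ in units of $\xi$ and let $y=\omega\xi/c$. To leading order and at $p=0$,
\begin{equation}
\chi=\beta^{-1}(1-y^2{\cal R}),\qquad{\cal R}=\left(y^2+1-\partial_X^2-2S\right)^{-1},\qquad S=\sech^2X .
\end{equation}
The identity $(1+y^2){\cal R}1=1+2{\cal R}S$, used twice, and $\int S\,dX=2$ give
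\begin{equation}
\alpha_{11}=-\frac\xi\beta\,\phi(y),\qquad\phi=\frac{4y^2\left(1+\langle S|{\cal R}|S\rangle\right)}{(1+y^2)^2}.
\end{equation}

The operator $1-\partial_X^2-2S$ has the zero mode $\sech X/\sqrt2$, whose squared overlap with $S$ is $\pi^2/8$. Its scattering states are $e^{ikX}(\tanh X-ik)/\sqrt{1+k^2}$, with eigenvalues $1+k^2$. Using $\int e^{ikX}S\,dX=\pi k/\sinh(\pi k/2)$, we find
\begin{equation}
\phi=\frac4{(1+y^2)^2}\left[\frac{\pi^2}8+y^2+y^2\int\frac{d\mu(k)}{1+k^2+y^2}\right],\qquad
d\mu=\frac{\pi k^4\,dk}{8(1+k^2)\sinh^2(\pi k/2)} .
\end{equation}
At large $y$, $\phi\simeq4/y^2$, in agreement with Eq.~(\ref{sumrule}).

Substitution in Eq.~(\ref{C}) gives Eq.~(\ref{C0}), with
\begin{equation}
C_0=\frac{3I}{128\pi^2},\qquad I=\int_{-\infty}^\infty\phi^2\,dy .
\end{equation}
By completeness, the total weight of $\mu$ is $\mu_0=\langle S|S\rangle-b_0=4/3-b_0$, where $b_0=\pi^2/8$. The last term in the bracket therefore lies between $0$ and $\mu_0y^2/(1+y^2)$. The remaining integrals are elementary and give
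\begin{equation}
0\le I-\pi(5b_0^2+2b_0+1)\le\frac\pi4(5b_0+3)\mu_0+\frac{3\pi}{16}\mu_0^2 .
\end{equation}
Thus $34.8<I<35.6$, which yields the bounds on $C_0$.

\end{document}
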